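\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}

\title[Invariant ideals of the $BC_\infty$ operator]{Invariant ideals of the $BC_\infty$ Calogero-Moser operator at resonant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The ideals of symmetric functions preserved by the $BC_\infty$ Calogero-Moser operator $\cL^{(k,p,q,h)}$ are classified for all complex $p,q,h$ and all $k\notin\Q_{\ge0}$. They form an explicit distributive lattice, generated by the ideals of the deformed Calogero-Moser systems and by certain products of two of them. For $k\notin\Q$ there are at most $63$ non-trivial ones, and this bound is attained. The condition on $k$ is sharp: for every positive rational $k$ there are continuous families. For all $k\ne0$ we find the invariant prime ideals and decide when a non-trivial invariant ideal exists.
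\end{abstract}

\tableofcontents

\section{Introduction}

A differential operator descends to a subscheme when it preserves the corresponding ideal. For the Jacobi operator on $\C[t]$ with parameters $\alpha,\beta$ such ideals are easy to list. The non-trivial ones are generated by $(1-t)^{-\alpha}$, by $(1+t)^{-\beta}$ or by their product, whenever these exponents are positive integers.

In infinitely many variables the same question leads to the deformed Calogero-Moser-Sutherland (CMS) systems. Sergeev and Veselov \cite{SV2} introduced the following operator on the algebra $\Lambda=\C[p_1,p_2,\dots]$ of symmetric functions:
\begin{equation}\label{op}
\begin{split}
\cL={}&\sum_{a,b\ge1}(p_{a+b}+2p_{a+b-1})\partial_a\partial_b-k\sum_{a\ge2}\sum_{b=0}^{a-2}p_{a-b-1}(2p_b+p_{b+1})\partial_a\\
&+\sum_{a\ge1}\big[(a+k(a+1)+2h)p_a+(2a-1+2ka+2h-p)p_{a-1}\big]\partial_a .
\end{split}
\end{equation}
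Here $\partial_a=a\,\partial/\partial p_a$, $k\ne0$ and $p_0=-k^{-1}(h+\frac12p+q)$. We call an ideal $I\subset\Lambda$ {\it invariant} if $\cL I\subset I$, and {\it non-trivial} if $I\ne0,\Lambda$.

Theorem 4.6 of \cite{SV2} describes the ideals spanned by the Jacobi symmetric functions, which are eigenfunctions of $\cL$. It assumes that $1,k,p,q$ are linearly independent over $\Q$ and that $h$ avoids the poles of these functions. There is then at most one non-trivial ideal of this kind, and it exists for four series of values of $h$. For two of the series the restriction of $\cL$ is identified there with the deformed CMS operator of type $BC(m,n)$.

Desrosiers and Halln\"as \cite{DH} proved the Hermite and Laguerre analogues for generic parameters, and type $A$ had been treated in \cite{FJMM,SV1}. In finite rank more is known. Feigin \cite{F} found the radical ideals preserved by rational Cherednik algebras, and Kasatani \cite{K} studied the polynomial representation of type $C^\vee C_n$ under one resonance condition at a time. Griffeth \cite{G1} described submodules of standard modules of the rational algebras of type $G(r,1,n)$ when these have a basis of Jack type eigenfunctions. He also conjectured a description of all submodules of the polynomial representation \cite{G2}. As far as we know, the ideals of \eqref{op} have not been classified when several resonances hold together, or when the Jacobi symmetric functions do not exist.

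In this paper we remove all assumptions on $p,q,h$, and we require invariance under $\cL$ only. To an invariant ideal we attach its orders of vanishing along certain lines in $\operatorname{Spec}\Lambda$. Our main result (Theorem \ref{main}) says that for $k\notin\Q_{\ge0}$ these orders determine the ideal, and that they are subject only to three explicit inequalities. It also gives generators of the lattice of invariant ideals. Besides the ideals of the deformed CMS systems one needs new ideals, obtained from products of two of them. For $k\notin\Q$ the number of non-trivial invariant ideals is at most $63$. For negative rational $k$, which includes the values $-1,-2,-\frac12$ related to symmetric superspaces, it is at most countable.

The assumption on $k$ cannot be dropped. For every positive rational $k$ we construct continuous families of invariant ideals (Theorem \ref{family}), so no classification by discrete data is possible there. We do not describe the whole lattice for these $k$. Two results, however, hold for all $k\neq0$ and all $p,q,h$. Every restriction of $\cL$ to a proper irreducible subvariety is a deformed CMS operator (Theorem \ref{primes}). The four series of \cite{SV2} are exactly the parameters for which non-trivial invariant ideals exist (Theorem \ref{criterion}).

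Instead of eigenfunctions of $\cL$ we use expansions at the two singular points of the Jacobi operator, in the spirit of the restriction functors of Bezrukavnikov and Etingof \cite{BE}. The quotients of $\Lambda$ need not be Noetherian, so it is not clear that these expansions determine an ideal. This is proved in Section 3, by a study of tensor modules over vector fields on the line. Noetherianity of such modules, and the operators by which the enveloping algebra acts on them, are studied by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. The local analysis in Section 4 uses the raising and lowering operators on Jack functions familiar from the work of Schiffmann and Vasserot \cite{ScV}.

\section{The $BC_\infty$ operator and its restrictions}

It is convenient to replace $p,q,h$ by $p_0$ and
$$\gamma_0=p+q-k-\tfrac12,\qquad \gamma_1=q-k-\tfrac12 .$$
Put $\sigma=u(u+2)$ and $\tau=-\gamma_0(u+2)-\gamma_1u$. Define linear maps to $\Lambda$ by $\la u^a\ra=p_a$ and $\la\!\la u^av^b\ra\!\ra=p_ap_b$ for $a,b\ge0$. A point of $\operatorname{Spec}\Lambda$ is then a linear functional $\rho$ on $\C[u]$ with $\rho(1)=p_0$. We write $F(\rho)$ for the value of $F\in\Lambda$ at this point, and $\delta_z$ for evaluation at $z$.

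Comparison with \eqref{op} shows that $\cL(FG)=F\cL G+G\cL F+2\Gamma(F,G)$ for a symmetric biderivation $\Gamma$, and that
\begin{equation}\label{form}
\begin{split}
\Gamma(\la f\ra,\la g\ra)&=\la\sigma f'g'\ra,\\
\cL\la f\ra&=(1+k)\la\sigma f''\ra-k\Big\la\!\!\Big\la\frac{\sigma(u)f'(u)-\sigma(v)f'(v)}{u-v}\Big\ra\!\!\Big\ra+\la\tau f'\ra .
\end{split}
\end{equation}
Let $L_g$ be the derivation of $\Lambda$ with $L_g\la f\ra=\la gf'\ra$. A subspace is called {\it stable} if it is preserved by $L_g$ for all $g\in\sigma\C[u]$. Since $L_{\sigma f'}=\Gamma(\la f\ra,\cdot)$, every invariant ideal is stable.

Let $\Pi=\Z_{\ge0}^2$, with the componentwise order. We call its elements {\it boxes} and view Young diagrams as finite lower subsets of $\Pi$. The box $(m,n)$ lies in row $m+1$ and column $n+1$, and its {\it content} is $c(m,n)=km+n$. We extend $c$ linearly to $\Z^2$. For $Q=(m,n)$ put
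$$\rho_Q=\sum_{i=1}^{m+n}\nu_i\delta_{u_i},\qquad \nu_1=\dots=\nu_m=1,\quad\nu_{m+1}=\dots=\nu_{m+n}=k^{-1},$$
where the $u_i$ are independent variables. For $\ep=(\ep_0,\ep_1)\in\{0,1\}^2$ put
$$\kappa_\ep=kp_0+\ep_0\gamma_0+\ep_1\gamma_1,\qquad \rho^\ep=-k^{-1}(\ep_0\gamma_0\delta_0+\ep_1\gamma_1\delta_{-2}).$$
Whenever $c(Q)=\kappa_\ep$ we have the non-zero prime ideal
$$I^\ep_Q=\{F\in\Lambda:\ F(\rho_Q+\rho^\ep)\equiv0\}.$$

\begin{thm}\label{primes}
Let $k\ne0$ and $p,q,h$ be arbitrary. The non-zero invariant prime ideals are exactly the ideals $I_Q^\ep$. On $\Lambda/I_Q^\ep$ the operator $\cL$ acts as the deformed CMS operator
\begin{equation}\label{deformed}
\sum_i\frac{\sigma(u_i)}{\nu_i}\frac{\partial^2}{\partial u_i^2}+\sum_i\Big(\tau(u_i)-k\nu_i\sigma'(u_i)-2k\sum_{j\ne i}\frac{\nu_j\sigma(u_i)}{u_i-u_j}\Big)\frac{\partial}{\partial u_i},
\end{equation}
with $\gamma_i$ replaced in $\tau$ by $(-1)^{\ep_i}\gamma_i$.
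\end{thm}

\begin{proof}
For $\ep=(0,0)$, substitute $\rho_Q$ into \eqref{form}. Since $\nu_i(1+k-k\nu_i)=1$, we get \eqref{deformed}; this is the calculation of \cite[Theorem 5.1]{SV2}. It also follows from \eqref{form} that the shift $\rho\mapsto\rho+\rho^\ep$ transforms $\cL$ into the operator with parameters $\kappa_\ep/k$ and $(-1)^{\ep_i}\gamma_i$ in place of $p_0$ and $\gamma_i$ (cf. \cite[Theorem 3.2]{SV2}). This proves the claims about $I_Q^\ep$.

Let $\mathfrak p\ne0$ be an invariant prime ideal, and let $\mathbb K$ be the algebraic closure of the field of fractions of $\Lambda/\mathfrak p$. Both $\cL$ and $\Gamma$ extend to $\mathbb K$. Take a non-zero $F\in\mathfrak p$ of least degree. Some $\partial_aF$ is not in $\mathfrak p$, and in $\mathbb K$ we have
$$\sum_a\la gu^{a-1}\ra\,\partial_aF=L_gF=0\qquad(g\in\sigma\C[u]).$$
So the $p_a$ satisfy a linear recurrence, and $S(z)=\sum_{a\ge0}p_az^{-a-1}$ belongs to $\mathbb K(z)$. (A similar argument is used in \cite{PS}.) Formula \eqref{form} with $f=(z-u)^{-1}$ gives
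\begin{equation}\label{riccati}
\cL S=(1+k)(\sigma S)''+k(\sigma S^2)'-(\tau S)',
\end{equation}
where primes denote derivatives in $z$.

The operator $\cL$ raises the order of a pole of $S$ by at most two, and does not raise it at $0$ or $-2$. A pole of order $n\ge2$ would give a pole of the right hand side of order $2n+1$, or $2n$ if it lies at $0$ or $-2$. Hence all poles are simple. The coefficient of $z^{-2}$ in \eqref{riccati} shows that the residue $\nu$ at $0$ satisfies $\nu(k\nu+\gamma_0)=0$. In the same way $\nu(k\nu+\gamma_1)=0$ at $-2$.

Let $u_i$ be the other poles, with residues $\nu_i$. We have
$$\Gamma(S(z),S(w))=\sum_i\frac{\nu_i\sigma(u_i)}{(z-u_i)^2(w-u_i)^2},$$
so $\Gamma(u_i,u_j)=\delta_{ij}\sigma(u_i)/\nu_i$. This matrix is non-degenerate, so the $u_i$ are algebraically independent over $\C$. Finally, the coefficient of $(z-u_i)^{-3}$ in \eqref{riccati} gives $1=(1+k)\nu_i-k\nu_i^2$. Thus $\nu_i\in\{1,k^{-1}\}$, and $\mathfrak p$ is one of the ideals $I_Q^\ep$.
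\end{proof}

In particular, all four series lead to deformed CMS operators, as expected in Remark 2 after Theorem 5.1 of \cite{SV2}.

\section{Subspaces stable under vector fields}

Let $\cG=\C[X]\otimes\Lambda\otimes\Lambda$, bigraded by the degrees in the two copies of $\Lambda$, and put $Y=kp_0-X$. Taylor expansion at $0$ and $-2$ defines an algebra homomorphism $\Delta:\Lambda\to\cG$ by
$$\Delta\la f\ra=\frac{Xf(0)+Yf(-2)}k+\sum_{a\ge1}\frac{f^{(a)}(0)\,p_a\otimes1+f^{(a)}(-2)\,1\otimes p_a}{a!}.$$
By the {\it components} of $F\in\Lambda$ we mean the bihomogeneous components of $\Delta F$. For a subspace $W\subset\Lambda$ let $W^\sharp\subset\cG$ be the span of the components of its elements. The aim of this section is the following substitute for Krull's intersection theorem.

\begin{thm}\label{krull}
Let $W,W'\subset\Lambda$ be stable subspaces.

{\em i)} If all components of $F\in\Lambda$ lie in $W^\sharp$, then $F\in W$.

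{\em ii)} $(W\cap W')^\sharp=W^\sharp\cap W'^\sharp$.
\end{thm}

We give every polynomial ring $\C[z_1,\dots,z_d]$ the adic topology of the ideal $(\sigma(z_1),\dots,\sigma(z_d))$. A bar denotes closure.

Consider first the module $\cF=\C[z_1,\dots,z_d]$, $d\ge1$, with the action
\begin{equation}\label{density}
L_g=\sum_{i=1}^d\ell_i(g)+e_0g'(0)+e_1g'(-2),\qquad \ell_i(g)=g(z_i)\frac{\partial}{\partial z_i}+w_ig'(z_i),
\end{equation}
where $e_0,e_1$ are constants. Put $D=\prod_i\sigma(z_i)\prod_{i\ne j}(z_i-z_j)$.

\begin{lemma}\label{dens}
Suppose that all $w_i\in\{0,2,3,\dots\}$. If $W\subset D\cF$ is stable, then $\overline W\cap D^K\cF\subset W$ for some $K$.
\end{lemma}

\begin{proof}
Let $R\subset\cF$ be the ring of symmetric polynomials. Fix $f\in W$, of degree $N$ say. We first show that
\begin{equation}\label{mult}
D^KRf\subset W\quad\text{for some }K.
\end{equation}

{\it Step 1: one variable.} Write $[g]$ for $g\in\C[u]$ regarded as a generator of the tensor algebra of $\C[u]$. This algebra acts on $\C[z]$ by $\ell^w([g])=g(z)\partial_z+wg'(z)$. If $t$ is a tensor without constant term and $a\in\C[u]$, let $at$ be obtained by multiplying the first tensor factor by $a$. Put
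$$t'=2[u][u]-[1][u^2]-[u^2][1],\qquad t''=[1][u^2]\,\theta([u]),$$
where $\theta$ is a polynomial with $\theta(n)=\frac1{n(n+1)}$ for $1\le n\le N$. A direct check gives
$$\ell^w(at')=2w(w-1)\,a(z),\qquad \ell^0(at'')z^n=a(z)z^n\quad(1\le n\le N).$$
Choose polynomials $\theta_0,\theta_1$ with $\theta_0(0)=1$ such that $\theta_0(b)=0$ and $\theta_1(b)=1/b$ at each non-zero $b=2w_i(w_i-1)$. Put $t=t''\theta_0(t')+t'\theta_1(t')$. As no $w_i$ equals $1$, we obtain
\begin{equation}\label{one}
\ell^{w_i}(at)z^n=a(z)z^n\qquad(1\le i\le d,\ 1\le n\le N,\ a\in\C[u]).
\end{equation}
Write $t=\sum_{n\ge1}t_n$ with $t_n\in\C[u]^{\otimes n}=\C[x_1,\dots,x_n]$.

{\it Step 2: several variables.} For a map $\pi:\{1,\dots,n\}\to\{1,\dots,d\}$ define $L_\pi$ on $\C[x_1,\dots,x_n]$ linearly by
$$L_\pi(g_1\otimes\dots\otimes g_n)=\ell_{\pi(1)}(g_1)\cdots\ell_{\pi(n)}(g_n).$$
If $\Phi$ is divisible by $\prod_a\sigma(x_a)^2$, then $\sum_\pi L_\pi(\Phi)$ is a combination of products of the operators \eqref{density}, so it preserves $W$. The operator $L_\pi(\Phi)$ depends only on the derivatives of $\Phi$ of order at most $n$ along the subspace $Y_\pi\subset\C^n$, where $x_a=x_b$ whenever $\pi(a)=\pi(b)$.

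Let $n=n_1+\dots+n_d$ with all $n_i\ge1$, and divide the variables into $d$ groups $x_{i,1},\dots,x_{i,n_i}$. Let $Y_0$ be the subspace on which the variables of each group coincide. There are $d!$ maps $\pi$ with $Y_\pi=Y_0$. Any other $\pi$ takes equal values on variables from two different groups. Hence $D(x_{1,1},\dots,x_{d,1})$ vanishes on the intersection of $Y_0$ with any other $Y_\pi$, and with any hypersurface $\sigma(x_{i,a})=0$. By the Nullstellensatz, for large $K$ there is a polynomial $\Theta$ such that

a) $\Theta-D(x_{1,1},\dots,x_{d,1})^K$ vanishes to order $n+1$ on $Y_0$;

b) $\Theta$ vanishes to order $n+1$ on each $Y_\pi\ne Y_0$ and is divisible by $\prod\sigma(x_{i,a})^2$.

For $b\in R$ take $\Phi=\Theta\, b(x_{1,1},\dots,x_{d,1})\prod_it_{n_i}(x_{i,1},\dots,x_{i,n_i})$. In $\sum_\pi L_\pi(\Phi)$ only the $d!$ terms with $Y_\pi=Y_0$ survive, and in them $\Theta$ may be replaced by $D^K$. Sum over the finitely many $(n_1,\dots,n_d)$ that occur, with a common $K$, and apply the result to $f$. Since $f$ is divisible by $z_1\cdots z_d$, formula \eqref{one} gives $d!\,D^Kbf$. This proves \eqref{mult}.

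{\it Step 3: saturation.} The stable $R$-module $U=RW$ is generated by finitely many elements of $W$. So $D^{K_1}U\subset W$ for some $K_1$. Let $U'\subset\cF$ consist of the elements having a non-zero $R$-multiple in $U$. It is stable. It is also closed, being an intersection of kernels of $R$-linear maps $\cF\to R$, which are continuous.

The annihilator of $U'/U$ is a non-zero ideal of $R$, preserved by the vector fields $\sum_ig(z_i)\partial/\partial z_i$ with $g\in\sigma\C[u]$. These fields span the tangent space wherever $D\ne0$. Hence the ideal has no zeros there, and $D^{K_2}U'\subset U$ for some $K_2$. For $K=K_1+K_2$ we get
$$\overline W\cap D^K\cF\subset U'\cap D^K\cF=D^KU'\subset W.\qedhere$$
\end{proof}

Now let $L_g=\sum_ig(u_i)\partial/\partial u_i$ act on $\Lambda_l=\C[u_1,\dots,u_l]^{S_l}$.

\begin{proposition}\label{closed}
Every stable subspace of $\Lambda_l$ is closed.
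\end{proposition}

\begin{proof}
A {\it flat} is an affine subspace of $\C^l$ given by some of the equations $u_i=u_j$, $u_i=0$, $u_i=-2$. On a flat $S$ of dimension $d$ the non-constant coordinates fall into $d$ blocks. Choose a coordinate $z_i$ in each block. As normal coordinates take the differences between the other coordinates of the block and $z_i$, together with those $u_j$ and $u_j+2$ that vanish on $S$.

Fix a monomial of degree $e$ in the normal coordinates. On polynomials vanishing to order $e$ on $S$, taking the coefficient of this monomial is a continuous equivariant map to a module \eqref{density}. Here $w_i$ is the degree of the monomial in the normal coordinates of the $i$-th block. If some $w_i=1$, this map kills the symmetric polynomials, because the reflection representation of the symmetric group of the block has no invariants.

For fixed $d$, list all pairs consisting of a flat of dimension $d$ and a normal monomial, in order of non-decreasing degree. Let $\phi_1,\phi_2,\dots$ be the corresponding coefficient maps. Put $J_0=\Lambda_l$ and $J_n=J_{n-1}\cap\ker\phi_n$. Let $Z_K\subset\Lambda_l$ consist of the polynomials vanishing to order $K$ on all flats of dimension less than $d$. All these spaces are stable. We prove by induction the statement
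$$P(d,n):\quad\text{a stable subspace containing $J_n\cap Z_K$ for some $K$ is closed.}$$
For $d=0$ such a subspace is open, hence closed. The statement $P(d,0)$ follows from the statements $P(d-1,n)$. The proposition is $P(l,1)$.

Assume $P(d,n-1)$, where $d\ge1$, and let $W\supset J_n\cap Z_K$ be stable. We may suppose that no weight $w_i$ of $\phi_n$ is $1$, since otherwise $J_n=J_{n-1}$. Put $J^K=J_{n-1}\cap Z_K$. The hyperplanes of $S$ on which $D=0$ are flats, so $\phi_n(J^K)$ is divisible by a power of $D$ that grows with $K$. Increasing $K$, we may assume that $W_1=\phi_n(W\cap J^K)$ lies in $D\cF$.

Let $f\in\overline W$, and let $K'\ge K$ be large. The space $W+J^{K'}$ is closed by $P(d,n-1)$. So after subtracting an element of $W$ we may assume that $f\in J^{K'}$.

We claim that $f\in\overline{W\cap J^K}$. Let $O$ be a stable open subspace; these form a base of neighbourhoods of $0$. Write $f=w+o$ with $w\in W$ and $o\in O$. Then
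$$o\in\overline W\cap O\subset\overline{W\cap O}\subset W\cap O+J^K,$$
where the last inclusion uses $P(d,n-1)$ again. So $o=w'+o'$ with $w'\in W\cap O$ and $o'\in J^K\cap O$. Then $f-o'=w+w'$ lies in $W\cap J^K$, which proves the claim.

Thus $\phi_n(f)\in\overline{W_1}$. If $K'$ was chosen large enough, Lemma \ref{dens} gives $\phi_n(f)=\phi_n(w'')$ for some $w''\in W\cap J^K$. Then $f-w''\in J_n\cap Z_K\subset W$, so $f\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{krull}]
Let $\Lambda_{(N)}$ consist of the elements whose components of total degree less than $N$ vanish. These ideals define a topology on $\Lambda$. The elements $\la u\ra$, $\la\sigma^a\ra$, $\la u\sigma^a\ra$ with $a\ge1$ freely generate $\Lambda$. Their lowest terms under $\Delta$ have total degrees $0,a,a$ and freely generate $\cG$. Hence $\Lambda_{(N)}$ is spanned by monomials in these generators, and $\Lambda/\Lambda_{(N)}\cong\cG/\cG_{\ge N}$.

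If $g$ agrees to high order with $u$ at $0$ and with zero at $-2$, then $L_g$ acts on this quotient as the first degree operator. The second one is obtained similarly. So for stable $W$ and every $N$
\begin{equation}\label{dense}
\Delta(W)+\cG_{\ge N}=W^\sharp+\cG_{\ge N}.
\end{equation}
In particular, $F\in\overline W$ if all components of $F$ lie in $W^\sharp$.

Let $V_l$ be the span of the products of at most $l$ power sums. Identify $\Lambda_l$ with the $l$-th symmetric power of $\C[u]$. The map
$$f_1\cdots f_l\mapsto\prod_i\big(\la f_i-f_i(0)\ra+f_i(0)\big)$$
is an equivariant isomorphism $\Lambda_l\to V_l$. The basis $\sigma^a,u\sigma^a$ $(a\ge0)$ of $\C[u]$ shows that it is a homeomorphism. By Proposition \ref{closed}, stable subspaces of $V_l$ are closed in $V_l$.

To prove ii), let $\psi\in W^\sharp\cap W'^\sharp$ be bihomogeneous of total degree $N-1$. By \eqref{dense} there are $F\in W$ and $F'\in W'$ with $\Delta F\equiv\Delta F'\equiv\psi$ modulo $\cG_{\ge N}$. Choose $l$ with $F,F'\in V_l$, and replace $W,W'$ by their intersections with $V_l$. By \eqref{dense}, $F-F'$ lies in the closure of $W\cap\Lambda_{(N)}+W'\cap\Lambda_{(N)}$, hence in this space. Write $F-F'=G-G'$ accordingly. Then $F-G=F'-G'$ lies in $W\cap W'$ and has $\psi$ as a component.

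For i), choose $l$ with $F\in V_l$. By ii) the components of $F$ lie in $(W\cap V_l)^\sharp$, so $F\in W\cap V_l$.
\end{proof}

{\bf Remark.} Symmetry is essential in Proposition \ref{closed}. The kernel of the functional $f\otimes g\mapsto\int_{-2}^0f\,dg$ is a stable subspace of $\C[u_1,u_2]$ which is not closed.

\section{Local structure of invariant ideals}

Consider the CMS operator of type $A$,
$$\cH=\sum_{a,b\ge1}(p_{a+b}\partial_a\partial_b-kp_ap_b\partial_{a+b})+(1+k)\sum_{a\ge1}(a-1)p_a\partial_a .$$
For an operator $T$ put $\nabla T=\frac12[T,\cH]$. One computes
\begin{align*}
-k^{-1}\nabla\partial_1&=\sum_{a\ge1}p_a\partial_{a+1},\\
-k^{-1}\nabla^2\partial_1&=\sum_{a,b\ge1}(p_{a+b-1}\partial_a\partial_b-kp_ap_b\partial_{a+b+1})+(1+k)\sum_{a\ge1}ap_a\partial_{a+1}.
\end{align*}
It follows that the operator given by \eqref{form} with $\sigma=u$, $\tau=-\gamma$ and $p_0=x/k$ is
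\begin{equation}\label{B}
\cB_{x,\gamma}=-k^{-1}(\nabla-x)(\nabla-x-\gamma)\,\partial_1 .
\end{equation}

For $k\notin\Q_{\ge0}$ let $P_\lambda$ be the Jack symmetric functions with parameter $\alpha=-1/k$ in the notation of \cite{Ma}. We use the following facts \cite[VI.6, VI.10]{Ma}.

(J1) $\cH P_\lambda=2\sum_{B\in\lambda}c(B)\,P_\lambda$.

(J2) $p_1P_\lambda$ is a combination of all the $P_{\lambda+B}$, and $\partial_1P_\lambda$ is a combination of all the $P_{\lambda-B}$, with non-zero coefficients. Here $B$ runs over the addable and the removable boxes respectively.

(J3) $\Lambda P_\lambda$ lies in the span of the $P_\mu$ with $\mu\supset\lambda$.

We also use the following result of \cite[Theorem 2]{SV1}.

(J4) The substitution $p_a\mapsto\rho_M(u^a)$, $a\ge1$, kills $P_\lambda$ if $M\in\lambda$. It sends the remaining $P_\lambda$ to linearly independent polynomials.

By (J1), $\nabla$ multiplies the matrix entry of an operator from $P_\lambda$ to $P_{\lambda-B}$ by $c(B)$, and the entry from $P_\lambda$ to $P_{\lambda+B}$ by $-c(B)$.

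\begin{lemma}\label{local}
For any $k\ne0$ we have $\Delta\circ\cL=\tilde\cL\circ\Delta$, where $\tilde\cL$ is an operator on the completion of $\cG$ of the form
$$\tilde\cL=2\,\cB_{X,\gamma_0}\otimes1-2\,(1\otimes\cB_{Y,\gamma_1})+\cH\otimes1+1\otimes\cH+\mathcal R.$$
Here $\mathcal R$ is a sum of terms $\psi\,(L_{u^a}\otimes1)$ and $\psi\,(1\otimes L_{u^a})$ with $a\ge1$ and $\psi\in\cG$, finitely many in each bidegree.

If $I\ne0$ is an invariant ideal, then $I^\sharp$ is an ideal of $\cG$ preserved by $\cB_{X,\gamma_0}\otimes1$, $1\otimes\cB_{Y,\gamma_1}$ and $\cH\otimes1+1\otimes\cH$. It contains $G\otimes1$ and $1\otimes G$ for some homogeneous $G\ne0$.
\end{lemma}

\begin{proof}
Formulas \eqref{form} make sense for $f,g\in\C[[u]]\times\C[[u+2]]$, and they define $\tilde\cL$. They give zero when $f$ is locally constant, so $\tilde\cL$ commutes with $X$.

Let $f$ be supported at $0$. The terms in which all variables are near $0$ give $\cH+2\cB_{X,\gamma_0}$ plus a $\C[X]$-multiple of the degree operator $L_u$. The remaining term is $-2k\la\!\la\sigma(u)f'(u)/(u-v)\ra\!\ra$, expanded with $u$ near $0$ and $v$ near $-2$. It contributes to $\mathcal R$. The point $-2$ is treated in the same way, with $\sigma=(u+2)^2-2(u+2)$.

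By \eqref{dense}, $I^\sharp$ is an ideal preserved by each bihomogeneous component of $\tilde\cL$. The components of bidegrees $(-1,0)$, $(0,-1)$ and $(0,0)$ give the three operators. For $G$ take the top degree part of a non-zero element of $I$.
\end{proof}

\begin{thm}\label{criterion}
Let $k\ne0$ and $p,q,h$ be arbitrary. A non-trivial invariant ideal exists if and only if some $\kappa_\ep$ lies in $c(\Pi)$. Explicitly, this means that $h+km+n$ is one of the numbers
$$-\tfrac12p-q,\qquad \tfrac12p-k-\tfrac12,\qquad -\tfrac12p-k-\tfrac12,\qquad \tfrac12p+q-2k-1$$
for some integers $m,n\ge0$.
\end{thm}

\begin{proof}
Sufficiency is contained in Theorem \ref{primes}. Let $I$ be a non-trivial invariant ideal. By Theorem \ref{krull}, $1\notin I^\sharp$. So the degree zero part of $I^\sharp$ is a proper ideal of $\C[X]$, and it has a zero $x$. Let $W$ consist of those $F$ for which $F\otimes1$ lies in the specialisation of $I^\sharp$ at $X=x$. By Lemma \ref{local}, $W$ is non-zero, graded, and preserved by $\cH$ and $\cB_{x,\gamma_0}$. It does not contain $1$.

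In each degree $\partial_1$ is killed by a product of factors $\nabla-c(B)$ with $B\in\Pi$. Indeed, for generic $k$ this follows from (J1) and (J2), and the identity is polynomial in $k$. Suppose that neither $x$ nor $x+\gamma_0$ lies in $c(\Pi)$. Then by \eqref{B}, in each degree $\partial_1$ is a combination of the operators $\nabla^n\cB_{x,\gamma_0}$. So $W$ is preserved by $\partial_1$ and by $\nabla\partial_1$. Since $[\partial_a,\nabla\partial_1]=-ka\,\partial_{a+1}$, it is preserved by all $\partial_a$. Hence $1\in W$, a contradiction.

Thus $x+\ep_0\gamma_0\in c(\Pi)$ for some $\ep_0$. Similarly $kp_0-x+\ep_1\gamma_1\in c(\Pi)$ for some $\ep_1$. The sum of these two numbers is $\kappa_\ep$.
\end{proof}

{\bf Remark.} In the arXiv text of \cite[Theorem 4.6]{SV2} the third series is printed with $+\frac12$ in place of $-\frac12$. The sign can be checked for $m=n=0$ by evaluating $\cL p_1$ at $\rho^{(0,1)}$.

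\begin{proposition}\label{jack}
Let $k\notin\Q_{\ge0}$. For an invariant ideal $I\ne0$ we have
\begin{equation}\label{span}
I^\sharp=\bigoplus_{\lambda,\mu}b_{\lambda,\mu}\,\C[X]\,P_\lambda\otimes P_\mu ,
\end{equation}
where the $b_{\lambda,\mu}\in\C[X]$ are monic, $b_{\lambda,\emptyset}=1$ for some $\lambda$, and
\begin{equation}\label{div}
\begin{split}
b_{\lambda+B,\mu}\mid b_{\lambda,\mu}&\mid(c(B)-X)(c(B)-X-\gamma_0)\,b_{\lambda+B,\mu},\\
b_{\lambda,\mu+B}\mid b_{\lambda,\mu}&\mid(c(B)-Y)(c(B)-Y-\gamma_1)\,b_{\lambda,\mu+B}.
\end{split}
\end{equation}
Conversely, let polynomials $b_{\lambda,\mu}$ satisfy \eqref{div}. Then the elements of $\Lambda$ whose components lie in the right hand side of \eqref{span} form an invariant ideal.
\end{proposition}

\begin{proof}
Along the rim of a diagram, starting from the first row, addable and removable boxes alternate. Call them corners. For $k<0$ their contents strictly decrease, while for $k\notin\Q$ a content determines its box. Given one corner, we know the row or the column of the next. In both cases, therefore, the corners have distinct contents, and the set of these contents determines the diagram.

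Let $e_c$ and $f_c$ be the parts of $p_1$ and $\partial_1$ that add and remove boxes of content $c$. Let them act on the first copy of $\Lambda$. Applying polynomials in $\nabla$ to $p_1$ and to \eqref{B}, we see from Lemma \ref{local} that $e_c$ and $(c-X)(c-X-\gamma_0)f_c$ preserve $I^\sharp$.

The commutator $[f_c,e_c]$ is diagonal in the Jack basis. Its eigenvalue on $P_\lambda$ is non-zero exactly when $c$ is the content of a corner of $\lambda$. So the operators $H_n=\sum_cc^n[f_c,e_c]$, $n\ge0$, have different joint eigenvalues on different $P_\lambda$. Now $H_0$ and $H_1$ are the diagonal parts of $[\partial_1,p_1]=1$ and $[\nabla\partial_1,p_1]=0$. Moreover
$$H_{n+2}-(2X+\gamma_0)H_{n+1}+X(X+\gamma_0)H_n$$
preserves $I^\sharp$. By induction every $H_n$ does. The same holds for the second copy of $\Lambda$, and \eqref{span} follows.

Conditions \eqref{div} follow from (J2) and \eqref{B}. The element $G\otimes1\in I^\sharp$ shows that some $b_{\lambda,\emptyset}$ is $1$. By \eqref{div}, no $b_{\lambda,\mu}$ is then zero.

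Conversely, under \eqref{div} the right hand side of \eqref{span} is an ideal by (J3). It is preserved by $\cH$ and $\cB$ in either factor. It is also preserved by the $L_{u^a}$, since $[\cH,p_a]=2aL_{u^{a+1}}+\cH p_a$. Now apply Lemma \ref{local}.
\end{proof}

\section{Classification of invariant ideals}

In this section $k\notin\Q_{\ge0}$. If $k=-r/s$ with coprime positive integers $r,s$, we put $\omega=(s,r)$. The boxes of a given content then form a chain $B,B+\omega,B+2\omega,\dots$, if there are any. If $k\notin\Q$, there is at most one box of each content.

A {\it state} is a triple $\xi=(M,x,y)\in\Pi\times\C^2$ with $c(M)+x+y=kp_0$. For an ideal $I$ let $j_I(\xi)$ be the largest $t$ such that the polynomial
\begin{equation}\label{line}
F\big(\rho_M+k^{-1}(x+\eta)\delta_0+k^{-1}(y-\eta)\delta_{-2}\big)\in\C[u_1,u_2,\dots][\eta]
\end{equation}
is divisible by $\eta^t$ for all $F\in I$. Clearly
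\begin{equation}\label{val}
j_{I+I'}=\min(j_I,j_{I'}),\qquad j_{II'}=j_I+j_{I'}.
\end{equation}
For $i=0,1$ and $U\in\Z^2$ put
$$n_i(x,U)=\sum_{e=0,1}\#\{B\in\Pi:\ c(B)=x+e\gamma_i,\ B\not\ge U\}.$$
A {\it multiplicity function} is a finitely supported function $j$ from states to $\Z_{\ge0}$ such that for all states $(M,x,y)$ and all $A\in\Pi$
\begin{align}
&0\le j(M,x,y)-j(M+A,x-c(A),y)\le n_0(x,A),\tag{M0}\\
&0\le j(M,x,y)-j(M+A,x,y-c(A))\le n_1(y,A),\tag{M1}\\
&j(M+\omega,x,y)\le\max\big(j(M,x,y)-1,\,0\big)\quad\text{if }k\in\Q.\tag{M2}
\end{align}
Put $\bar\ep=(1-\ep_0,1-\ep_1)$, and let $I*I'$ be the smallest invariant ideal containing $II'$.

\begin{thm}\label{main}
Let $k\notin\Q_{\ge0}$, and let $p,q,h\in\C$ be arbitrary.

{\em i)} The map $I\mapsto j_I$ is a bijection from the non-zero invariant ideals onto the multiplicity functions. It takes sums to minima and intersections to maxima. In particular, the lattice of invariant ideals is distributive and at most countable.

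{\em ii)} Every non-trivial invariant ideal is a finite intersection of finite sums of the ideals $I^\ep_Q$ and $I^\ep_Q*I^{\bar\ep}_{Q'}$.
\end{thm}

The proof consists of three lemmas.

\begin{lemma}\label{inj}
For an invariant ideal $I\ne0$ the function $j_I$ is a multiplicity function, and it determines $I$. If $I'\ne0$ is also invariant, then $j_{I\cap I'}=\max(j_I,j_{I'})$.
\end{lemma}

\begin{proof}
Let $x+y=kp_0$, and let $j_{\lambda,\mu}$ be the order of vanishing of $b_{\lambda,\mu}$ at $X=x$. In \eqref{line} with $M=A+B$, expand the variables of $\rho_A$ about $0$ and those of $\rho_B$ about $-2$. By (J4) we obtain
\begin{equation}\label{link}
j_I\big(A+B,\,x-c(A),\,y-c(B)\big)=\min\{j_{\lambda,\mu}:\ A\notin\lambda,\ B\notin\mu\}.
\end{equation}

Call a box of the first diagram {\it special} if its content is $x$ or $x+\gamma_0$. For the second diagram use $y$ and $y+\gamma_1$. By \eqref{div}, $j_{\lambda,\mu}$ is non-increasing in $\lambda$ and $\mu$, and depends only on the special boxes they contain. The fat hook $\Pi_A=\{C\in\Pi:C\not\ge A\}$ contains finitely many special boxes. So the minimum in \eqref{link} is attained at any $\lambda\subset\Pi_A$ and $\mu\subset\Pi_B$ containing all special boxes of these hooks. Together with \eqref{div} this gives (M0) and (M1). Together with Theorem \ref{krull} ii) it gives the formula for $j_{I\cap I'}$.

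Choose $\lambda$ with $b_{\lambda,\emptyset}=1$. By \eqref{link}, $j_I(M,x,y)=0$ unless $M\in\lambda$ and $x+c(M)$ is a root of $b_{\emptyset,\emptyset}$. So $j_I$ has finite support.

To prove (M2), suppose that $t=j_I(M+\omega,x,y)\ge1$. Let $\rho(\eta)$ be the argument of $F$ in \eqref{line}. The $s+r$ extra variables of $\rho_{M+\omega}$ have total mass zero. Set one of them, of mass $1$, equal to $w$, and all the others equal to $z$. We find that $F(\rho(\eta)+\delta_w-\delta_z)$ is divisible by $\eta^t$ for all $F\in I$. Differentiating in $w$ at $w=z$ shows that each $(\partial_aF)(\rho(\eta))$ is divisible by $\eta^t$. Hence so is $\frac d{d\eta}F(\rho(\eta))$. Since also $F(\rho(0))=0$, we get $j_I(M,x,y)\ge t+1$.

It remains to recover $I$ from $j_I$. By Theorem \ref{krull} i) it is enough to recover each $j_{\lambda,\mu}$. By \eqref{link} it suffices, for each $\lambda$, to find a hook $\Pi_A$ with the same special boxes as $\lambda$, and likewise for $\mu$. If $\lambda$ contains all special boxes, take any hook containing $\lambda$. Otherwise let $A$ be the componentwise minimum of the special boxes outside $\lambda$. None of these lies in $\Pi_A$.

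If $A$ is one of them, then $\lambda\subset\Pi_A$ and we are done. If not, $A$ is the minimum of two incomparable boxes, one for each special content, and it shares a coordinate with each of them. A special box of $\lambda$ is smaller than one of these two in both coordinates, so it lies in $\Pi_A$.
\end{proof}

\begin{lemma}\label{basic}
The multiplicity function of $I_Q^\ep$ is
\begin{equation}\label{jQ}
j_Q^\ep(M,x,y)=\#\{(A,B)\in\Pi^2:\ M+A+B=Q,\ c(A)=x+\ep_0\gamma_0\}.
\end{equation}
The multiplicity function of $I_Q^\ep*I_{Q'}^{\bar\ep}$ is $j_Q^\ep+j_{Q'}^{\bar\ep}$.
\end{lemma}

\begin{proof}
Let $\ep=(0,0)$ first. The ideal $I=I_Q^\ep$ and its polynomials $b_{\lambda,\mu}$ do not depend on $\gamma_0,\gamma_1$, and $I$ is invariant for all values of these parameters. So \eqref{div} holds with the factors involving $\gamma_0,\gamma_1$ deleted.

By (J4), $I$ contains $P_\lambda$ for the rectangle $\lambda=\{C\in\Pi:C\le Q\}$. Hence $b_{\lambda,\emptyset}=1$. Remove from $\lambda$ the boxes $C\ge M$, one at a time, and use \eqref{link}. This shows that $j_I(M,x,y)$ is at most the right hand side $t$ of \eqref{jQ}.

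For the opposite inequality let $t\ge1$. Then $Q=M+(t-1)\omega+A+B$ for some $A,B\in\Pi$ with $c(A)=x$; for $k\notin\Q$ we have $t=1$ and the term with $\omega$ is absent. Set the variables of $\rho_A$ equal to $0$ and those of $\rho_B$ equal to $-2$. This gives $j_I(M+(t-1)\omega,x,y)\ge1$, and (M2) gives $j_I(M,x,y)\ge t$.

The shift by $\rho^\ep$ reduces general $\ep$ to this case. It replaces $X$ and $Y$ by $X+\ep_0\gamma_0$ and $Y+\ep_1\gamma_1$. So the polynomials $b^\ep_{\lambda,\mu}$ of $I_Q^\ep$ satisfy \eqref{div} with the single factors $c(B)-X-\ep_0\gamma_0$ and $c(B)-Y-\ep_1\gamma_1$.

The polynomials $b^{\bar\ep}_{\lambda,\mu}$ of $I_{Q'}^{\bar\ep}$ involve the two other factors. Hence the products $b^\ep_{\lambda,\mu}b^{\bar\ep}_{\lambda,\mu}$ satisfy \eqref{div}. By Proposition \ref{jack} they define an invariant ideal $I'$, and $j_{I'}\ge j_Q^\ep+j_{Q'}^{\bar\ep}$ by \eqref{link}. By (J3), $I'$ contains $I_Q^\ep I_{Q'}^{\bar\ep}$. The ideal $I_Q^\ep*I_{Q'}^{\bar\ep}$ lies between these two ideals, and \eqref{val} completes the proof.
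\end{proof}

We call the functions $j_Q^\ep$ and $j_Q^\ep+j_{Q'}^{\bar\ep}$ {\it basic}. For a state $\xi=(M,x,y)$ put
$$S_0(\xi)=\{e\in\{0,1\}:x+e\gamma_0\in c(\Pi)\},\quad S_1(\xi)=\{e\in\{0,1\}:y+e\gamma_1\in c(\Pi)\}.$$

\begin{lemma}\label{sep}
Let $j$ be a multiplicity function, and let $\xi,\xi'$ be states with $t=j(\xi)\ge1$. Then there is a basic function $\phi$ with $\phi(\xi)=t$ and $\phi(\xi')\le j(\xi')$.
\end{lemma}

\begin{proof}
Let $\xi=(M,x,y)$ and $\xi'=(M',x',y')$, and write $S_i=S_i(\xi)$, $S_i'=S_i(\xi')$. Taking $A$ large in (M0) and (M1), we see that $S_0$ and $S_1$ are non-empty. For $k\notin\Q$ we also get $t\le\min(|S_0|,|S_1|)$.

Suppose that $U,V\in\Z^2$ satisfy $c(U)=x-x'$ and $c(V)=y-y'$. Split them into positive and negative parts, $U=U_+-U_-$ and $V=V_+-V_-$. The states
\begin{align*}
\xi_1&=(M+U_++V_+,\ x-c(U_+),\ y-c(V_+)),\\
\xi_2&=(M'+U_-+V_-,\ x'-c(U_-),\ y'-c(V_-))
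\end{align*}
differ only by $M+U+V-M'$ in the first entry. By (M0) and (M1),
\begin{equation}\label{path}
j(\xi_1)\ge t-n,\qquad j(\xi')\ge j(\xi_2),\qquad\text{where }n=n_0(x,U)+n_1(y,V).
\end{equation}

{\it The case $k\notin\Q$.} If $U,V$ exist, then $\xi_1=\xi_2$ and $n=|S_0\setminus S_0'|+|S_1\setminus S_1'|$, so $j(\xi')\ge t-n$. If they do not exist, then $S_i\cap S_i'=\emptyset$. Define $n$ by the same formula; then $n\ge t$ and the inequality is trivial.

By \eqref{jQ}, $j_Q^\ep$ is the indicator of the condition $\ep\in S_0\times S_1$. For $t=1$ take $\phi=j_Q^\ep$ with $\ep\in S_0\times S_1$, choosing $\ep\notin S_0'\times S_1'$ if $n>0$. For $t=2$ both $S_i$ equal $\{0,1\}$, and one of the two functions $j_Q^\ep+j_{Q'}^{\bar\ep}$ takes the value $\max(2-n,0)$ at $\xi'$.

{\it The case $k=-r/s$.} Now $c(\Pi)=\Z+k\Z$. For $e\in S_0$ let $A_e$ be the least box of content $x+e\gamma_0$. For $e\in S_1$ let $B_e$ be the least box of content $y+e\gamma_1$. For $\ep\in S_0\times S_1$ and $t'\ge1$ put
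$$Q_\ep=M+A_{\ep_0}+B_{\ep_1},\qquad \phi_{\ep,t'}=j^\ep_{Q_\ep+(t'-1)\omega},$$
and put $\phi_{\ep,0}=0$. Then $\phi_{\ep,t'}(\xi)=t'$. If $x-x'\notin\Z+k\Z$, then $\phi_{\ep,t}(\xi')=0$ and we are done.

Otherwise $S_i'=S_i$. Define $A_e',B_e',Q_\ep'$ for $\xi'$ in the same way, and write $Q_\ep'-Q_\ep=d_\ep\omega$. Then
$$\phi_{\ep,t'}(\xi')=\max(t'-d_\ep,0).$$
Let $d^+$ and $d^-$ be the largest and the smallest of the $d_\ep$. The choice $\phi=\phi_{\ep,t}$ with $d_\ep=d^+$ works as soon as $j(\xi')\ge t-d^+$.

Write $A_e'=A_e-U+\alpha_e\omega$ and $B_e'=B_e-V+\beta_e\omega$. Then
$$n=\sum_e\max(\alpha_e,0)+\sum_e\max(\beta_e,0),\qquad M+U+V-M'=(\alpha_{\ep_0}+\beta_{\ep_1}-d_\ep)\,\omega .$$
Changing $U$ by a multiple of $\omega$ adds an arbitrary integer to all the $\alpha_e$. The same holds for $V$ and the $\beta_e$.

If $d^+\le0$, arrange that $\max\alpha_e=\max\beta_e=0$. Then $n=0$, and $\xi_2$ is obtained from $\xi_1$ by subtracting $|d^+|\omega$. So \eqref{path} and (M2) give $j(\xi')\ge t-d^+$.

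If $d^+>0$, arrange that $\alpha_{\ep_0}+\beta_{\ep_1}=d_\ep$. Then $\xi_1=\xi_2$ and $j(\xi')\ge t-n$. We may still add an integer to the $\alpha_e$ and subtract it from the $\beta_e$.

a) Suppose that $d^-\le0$. Then the intervals $[\min\alpha_e,\max\alpha_e]$ and $[-\max\beta_e,-\min\beta_e]$ meet, and we may assume that both contain $0$. This gives $n=d^+$.

b) Suppose that $d^->0$ and $|S_1|=1$. Taking $\min\alpha_e=0$ gives $n=d^+$ again. The case $|S_0|=1$ is symmetric.

c) Suppose that $d^->0$ and $|S_0|=|S_1|=2$. Taking $\min\alpha_e=0$ makes all $\alpha_e,\beta_e$ non-negative, so $n=d_\ep+d_{\bar\ep}$ for any $\ep$. Put $t_1=\min(t,d_\ep)$. The basic function $\phi_{\ep,t_1}+\phi_{\bar\ep,t-t_1}$ takes the value $t$ at $\xi$ and the value $\max(t-n,0)$ at $\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be a non-zero multiplicity function. For $\xi$ in its support, let $j_\xi$ be the minimum over all $\xi'$ of the functions given by Lemma \ref{sep}. Each of them has finite support, so finitely many suffice. We have $j_\xi\le j$ and $j_\xi(\xi)=j(\xi)$. Hence $j=\max_\xi j_\xi$.

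By \eqref{val} and Lemmas \ref{inj} and \ref{basic}, $j$ is the multiplicity function of an ideal of the form described in ii). The zero function corresponds to $\Lambda$. The injectivity in Lemma \ref{inj} completes the proof.
\end{proof}

If $1,k,p,q$ are linearly independent over $\Q$, then at most one $\kappa_\ep$ lies in $c(\Pi)$. So there is at most one non-trivial invariant ideal. This recovers the existence and uniqueness statements of \cite[Theorem 4.6]{SV2}, with no condition on $h$. The general situation is quite different.

\begin{corollary}\label{count}
For $k\notin\Q$ there are at most $63$ non-trivial invariant ideals. There are exactly $63$ for $p=0$, $q=2k-\frac12$, $h=-2k-\frac32$.
\end{corollary}

\begin{proof}
Consider the non-decreasing functions $J(S_0,S_1)\in\Z_{\ge0}$ of two subsets of $\{0,1\}$ which vanish if either subset is empty, and drop by at most one when an element is removed. This class is closed under minima and maxima, and each basic function has the form $J(S_0(\xi),S_1(\xi))$. So every multiplicity function has this form. Conversely, any such $J$ gives a function of finite support satisfying (M0) and (M1).

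On the pair of full sets $J$ equals $0$, $1$ or $2$. The value $0$ gives one function. The value $1$ gives $\sum_{a,b=0}^2\binom2a\binom2b2^{ab}=47$ functions, where $a$ counts the singletons $S_0$ with $J(S_0,\{0,1\})=1$ and $b$ is defined symmetrically. The value $2$ gives $2^4=16$ functions. So there are $63$ non-zero functions $J$.

For the stated parameters $\gamma_0=\gamma_1=k-1$ and $kp_0=2$. All choices $x,y\in\{1,0,1-k\}$ occur in states, and they realise all nine pairs of non-empty sets.
\end{proof}

{\bf Example.} Let $k=-r/s$ and $\gamma_0=\gamma_1=p_0=0$. For a state with $x\in\Z+k\Z$, all the boxes $Q_\ep$ in the proof of Lemma \ref{sep} equal $a\omega$ for some $a\ge0$. The multiplicity functions are the functions of $a$ which decrease by $1$ or $2$ at each step until they reach zero. So the non-trivial invariant ideals correspond to the non-empty finite words in the letters $1$ and $2$. The prime ones are the words $11\dots1$. The word $2$ is the ideal of the double point $\eta(\delta_0-\delta_{-2})$, $\eta^2=0$. In particular, the products cannot be omitted from Theorem \ref{main} ii).

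\section{Positive rational $k$}

We now show that Theorem \ref{main} fails for every remaining non-zero value of $k$.

\begin{thm}\label{family}
Let $k=r/s$ with positive integers $r,s$, and let $\gamma_0=\gamma_1=0$, $p_0=s$. Then $\Lambda$ contains pairwise distinct invariant ideals $I_\alpha$, $\alpha\in\C$.
\end{thm}

\begin{proof}
Put $\zeta_\alpha=\alpha\delta_0+(1-\alpha)\delta_{-2}$. Keeping $p_0=s$, deform the other parameters over the local ring $R=\C[t]_{(t)}$ by
$$k(t)=\frac r{s-t},\qquad\gamma_0(t)=-\alpha t\,k(t),\qquad\gamma_1(t)=-(1-\alpha)t\,k(t).$$
Evaluation at the two functionals
$$\sum_{i=1}^s\delta_{u_i}\qquad\text{and}\qquad\frac{s-t}r\sum_{i=1}^r\delta_{v_i}+t\zeta_\alpha$$
defines a homomorphism
$$\Phi:R\otimes\Lambda\to\tilde T=R[u_1,\dots,u_s]^{S_s}\times R[v_1,\dots,v_r]^{S_r}.$$
These functionals define the ideals $I^{(0,0)}_{(s,0)}$ and $I^{(1,1)}_{(0,r)}$ for the deformed parameters. By Theorem \ref{primes}, $\ker\Phi$ is preserved by the deformed operator. Its specialisation at $t=0$ is therefore an invariant ideal $I_\alpha$, and $\Lambda/I_\alpha=T/tT$, where $T$ is the image of $\Phi$.

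Every $F\in\ker\Phi$ vanishes both at $s\delta_1$ and at $s\delta_1+t(\zeta_\alpha-\delta_1)$. Subtracting and taking the term linear in $t$, we see that $\zeta_\alpha-\delta_1$ is a tangent vector to $\operatorname{Spec}\Lambda/I_\alpha$ at the point $s\delta_1$. We show that $\zeta_\beta-\delta_1$ is not, if $\beta\ne\alpha$.

The ring $T$ surjects onto both factors of $\tilde T$. So $\tilde T$ is a finite $T$-module, and $T$ is Noetherian by the Artin-Tate lemma. Let $\mathfrak m\subset T$ be the maximal ideal of the point $t=0$, $\rho=s\delta_1$. The only points of $\operatorname{Spec}\tilde T$ above it are $u_1=\dots=u_s=1$ and $v_1=\dots=v_r=1$, with $t=0$.

Choose $g\in(u-1)^N\C[u]$ with $g(0)=1-\alpha$ and $g(-2)=-\alpha$. Then $\zeta_\alpha(g)=0$, so
$$\Phi\la g\ra=\Big(\sum_ig(u_i),\ \frac{s-t}r\sum_ig(v_i)\Big).$$
This element lies in $\mathfrak m^{N'}\tilde T$, where $N'\to\infty$ as $N\to\infty$. By the Artin-Rees lemma it lies in $\mathfrak m^2$ for large $N$. Hence every tangent vector to $\operatorname{Spec}\Lambda/I_\alpha$ at $s\delta_1$ kills $g$. But $(\zeta_\beta-\delta_1)(g)=\beta-\alpha$.
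\end{proof}

\begin{corollary}
Let $k\ne0$. The set of invariant ideals is at most countable for all $p,q,h$ if and only if $k$ is not a positive rational number.
\end{corollary}

{\bf Remark.} For positive rational $k$, Theorem \ref{krull} and Lemma \ref{local} still show that an invariant ideal is determined by a submodule of the tensor product of two rational models. A description of these submodules remains open. When $p_0$ is a positive integer it is closely related to the type $B$ case of Griffeth's conjecture \cite[Conjecture 4.9]{G2}, which we do not settle.

\end{document}
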